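\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\X}{\mathbb{R}^{n+1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{\bf Parabolic Extrapolation from Two-Sided Weights and Its
Applications to Singular Integrals with Time Lag}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a sublinear operator is bounded for all parabolic Muckenhoupt
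weights with time lag once it satisfies, for one pair of exponents,
restricted weak type estimates for two-sided Muckenhoupt weights and for
certain exponential weights. If the operator itself has a time lag, then
the two-sided weights suffice. For sublinear operators this strengthens the
extrapolation theorem of Cao, Kong, Yang, Yuan, and Zhu, which assumes
strong type estimates for every parabolic weight. We also show that their
theorem does not extend to time lag zero, and we prove a substitute. As
applications, we obtain a transference principle for Sawyer's weights on
the line, and we characterize parabolic weights and parabolic BMO by
singular integrals with time lag.
\end{abstract}

\tableofcontents

\section{Introduction}

Parabolic Muckenhoupt weights were introduced by Kinnunen and Saari
\cite{KS} in the study of doubly nonlinear parabolic equations. They extend
the one-sided weights of Sawyer \cite{S} to higher dimensions; see
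\cite{KM,KYY,KYYZ} for later developments.

Fix $p\in(1,\infty)$. For $z=(x,t)$ and $z'=(x',t')$ in $\X$, let
$d(z,z'):=\max\{\|x-x'\|_\infty,|t-t'|^{1/p}\}$. The open balls $R=R(z,L)$
of this metric are the \emph{parabolic rectangles}. For $\gamma\in[0,1)$,
put
\[
R^\pm(\gamma):=\{(x',t')\in R:\ \pm(t'-t)>\gamma L^p\}.
\]
A \emph{weight} is a locally integrable, almost everywhere positive
function.

\begin{definition}
Let $1\le r\le q<\infty$. For a weight $w$ and sets $Y,Y'$ of finite
positive measure, let
\[
\Psi_w(Y,Y'):=\Big(\fint_Yw^q\Big)^{1/q}
\Big(\fint_{Y'}w^{-r'}\Big)^{1/r'},
\]
where the last factor is $\|w^{-1}\|_{L^\infty(Y')}$ if $r=1$. The
\emph{parabolic class} $A^+_{r,q}(\gamma)$ and the \emph{two-sided class}
$A_{r,q}$ are defined, respectively, by the finiteness of
\[
[w]_{A^+_{r,q}(\gamma)}:=\sup_R\Psi_w(R^-(\gamma),R^+(\gamma))
\quad\text{and}\quad [w]_{A_{r,q}}:=\sup_R\Psi_w(R,R).
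\]
\end{definition}

The parabolic class is much larger than the two-sided one. For instance, it
contains every positive nondecreasing function of $t$, so its members need
not be doubling. Cao, Kong, Yang, Yuan, and Zhu \cite[Theorem 1.4]{C1}
extended the theorem of Rubio de Francia \cite{RdF} to this class.

\begin{theoremA}
Let $\gamma\in(0,1)$ and $1\le r_0\le q_0<\infty$. Suppose that a family of
pairs $(f,g)$ satisfies $\|fv\|_{L^{q_0}}\lesssim\|gv\|_{L^{r_0}}$ for all
$v\in A^+_{r_0,q_0}(\gamma)$. If
\begin{equation}\label{line}
1<r\le q<\infty\quad\text{and}\quad
\frac1r-\frac1q=\frac1{r_0}-\frac1{q_0}=:\alpha,
\end{equation}
then $\|f\omega\|_{L^q}\lesssim\|g\omega\|_{L^r}$ for all
$\omega\in A^+_{r,q}(\gamma)$. Both inequalities are understood for finite
left-hand sides, with constants controlled by the weight constants.
\end{theoremA}

Theorem A, its compactness version \cite{C2}, and its one-sided
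predecessors such as \cite{MR} all start from an estimate for a whole class
of one-sided weights. That estimate has to be proved separately for each
operator. See \cite{KM,KYYZ} for maximal operators and fractional
integrals, and \cite{AFM} for singular integrals on the line, where the
sharp bounds were recently found by Lerner \cite{L} and by Wu and Xie
\cite{WX}. We show that the two-sided theory can supply this starting point.

Let $L^\infty_{\rm c}$ denote the bounded measurable functions with compact
support. An operator $T$ from $L^\infty_{\rm c}$ to measurable functions is
\emph{sublinear} if $|T(f+g)|\le|Tf|+|Tg|$ and $|T(cf)|=|c||Tf|$ almost
everywhere. We say that $T$ is \emph{causal} if, for every $t_0$, $Tf$
vanishes almost everywhere on $\{t>t_0\}$ whenever $f$ does. We say that $T$
\emph{has time lag} $\rho>0$ if $\one_PT(\one_{P'}f)=0$ for all $f$ and all
parabolic rectangles $P,P'$ such that
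\[
t'-t<\rho\|x'-x\|_\infty^p\quad\text{for all }(x,t)\in\overline P
\text{ and }(x',t')\in\overline{P'}.
\]
For $\gamma>0$, the operators $M_\alpha^{\gamma+}$ and $I_\alpha^{\gamma+}$
of \cite{C1} and their commutators have a positive time lag.

Given $1\le r_0\le q_0<\infty$ and $\Phi:[1,\infty)\to(0,\infty)$, consider
the restricted weak type estimate
\begin{equation}\label{hyp}
\|Tf\|_{L^{q_0,\infty}(v^{q_0})}\le\Phi(\kappa)\|\one_Bv\|_{L^{r_0}}
\quad\text{for all bounded measurable $B$ and }|f|\le\one_B.
\end{equation}
Our hypotheses are the following.
\begin{itemize}
\item[(H1)] For every $\kappa\ge1$, \eqref{hyp} holds whenever
$[v]_{A_{r_0,q_0}}\le\kappa$.
\item[(H2)] For every $\kappa\ge1$, \eqref{hyp} holds for
$v(x,t)=e^{\xi\cdot x+\tau t}$ whenever $\tau>0$ and
$|\xi|\le\kappa\tau^{1/p}$.
\end{itemize}

\begin{theorem}\label{main}
Let $T$ be a sublinear operator satisfying {\rm(H1)}. Assume that $T$
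satisfies {\rm(H2)} or has a time lag $\rho>0$. Then, for all
$\gamma\in(0,1)$, all $r,q$ as in \eqref{line}, and all
$\omega\in A^+_{r,q}(\gamma)$,
\begin{equation}\label{concl}
\|\omega\,Tf\|_{L^q}\le C\|\omega f\|_{L^r}\quad
\text{for all }f\in L^\infty_{\rm c}.
\end{equation}
The constant depends only on $n,p,\gamma$, the exponents, $\Phi$, $\rho$
(in the second case), and an upper bound for
$[\omega]_{A^+_{r,q}(\gamma)}$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(i)] The weights in (H1) and (H2) belong to $A^+_{r_0,q_0}(\gamma)$,
with constants bounded in terms of $\kappa$. For (H2) a bound is
$\sup_{L>0}\exp(2\sqrt n|\xi|L-2\gamma\tau L^p)$. Thus, for sublinear
operators, we reach the conclusion of Theorem A from a weaker inequality
for a much smaller set of weights. If $r_0>1$, then (H1) and (H2) are also
necessary for this conclusion.

\item[(ii)] Neither (H1) nor (H2) suffices alone. For $r_0=q_0$, the
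two-sided maximal operator satisfies (H1), and $f\mapsto f(x,t+1)$
satisfies (H2), but neither satisfies \eqref{concl} for all $\omega$.

\item[(iii)] Theorem A applies to arbitrary pairs, whereas Theorem
\ref{main} has no such extension. Indeed, let $r_0=q_0$, $L\ge2$,
$R=R(0,L)$, and
\[
f_L:=\one_{R^+(1/2)},\qquad
g_L:=\one_{R^-(1/2)}+e^{-L}\one_{R^+(1/2)+(0,L^{p+1})}.
\]
Then $\|f_Lv\|_{L^{q_0}}\lesssim\|g_Lv\|_{L^{q_0}}$, uniformly in $L$, for
all test weights. For (H1) this follows from doubling. For (H2) use the
first term of $g_L$ if $\tau L^p\le1$ and the second otherwise. However,
for $\omega=\min\{1,e^t\}$ we have
$\|g_L\omega\|_{L^{q_0}}/\|f_L\omega\|_{L^{q_0}}\to0$ as $L\to\infty$.
\end{enumerate}
\end{remark}

The next theorem treats the case $\gamma=0$, which Theorem A leaves out. Let
$M_\alpha^{0+}f(z)$ be the supremum of
$|R^+(0)|^{\alpha-1}\int_{R^+(0)}|f|$ over all $R$ with $z\in R^-(0)$.

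\begin{theorem}\label{zero}
Let $n\ge1$, and let $r,q$ be as in \eqref{line}.
\begin{enumerate}
\item[\rm(i)] If $T$ is sublinear and causal and satisfies {\rm(H1)}, then
\eqref{concl} holds whenever $\omega^{1+\epsilon}\in A^+_{r,q}(0)$ for some
$\epsilon>0$.
\item[\rm(ii)] The weight $\omega(x,t)=e^t(1+|x|)^{p(1-\alpha)+n/r'}$
belongs to $A^+_{r,q}(0)$, but \eqref{concl} fails for $T=M_\alpha^{0+}$.
\item[\rm(iii)] If $q<q_0$, then Theorem A is false for $\gamma=0$, and
{\rm(i)} is false for $\epsilon=0$.
\end{enumerate}
\end{theorem}

In contrast with (ii), the weak type estimate for $M^{0+}_\alpha$ does hold
for every weight in $A^+_{r,q}(0)$; see \cite[Lemma 2.2(ii)]{C1}.

Our first application concerns the real line, that is, $n=0$. There
$\omega\in A^+_{q,q}(0)$ means that $\omega^q$ lies in Sawyer's class
$A_q^+$.

\begin{corollary}\label{sawyer}
A causal sublinear operator on $\mathbb R$ that satisfies {\rm(H1)}
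satisfies \eqref{concl} for all $r,q$ as in \eqref{line} and all
$\omega\in A^+_{r,q}(0)$.
\end{corollary}

We have not found even this case in the literature. It requires no kernel.
On the other hand, it does not give the sharp dependence on the weight
obtained in \cite{L,WX} for Calder\'on--Zygmund operators.

For the second application, let $n\ge1$ and let
$\Omega\in C_{\rm c}^\infty(\mathbb R^n)$ be real, with $\int\Omega=0$ and
$\Omega(0)>0$. Define
\[
T_\Omega f(x,t):=\lim_{\delta\to0^+}\int_\delta^\infty\int_{\mathbb R^n}
s^{-(n+p)/p}\,\Omega(s^{-1/p}y)f(x+y,t+s)\,dy\,ds,
\]
and write $[b,T]_kf(z):=T([b(z)-b(\cdot)]^kf)(z)$. Part (iii) below is the
counterpart for $\alpha=0$ of \cite[Theorem 1.7]{C1}.

\begin{theorem}\label{cz}
Let $\gamma\in(0,1)$, $r=q\in(1,\infty)$, and $k\in\mathbb N$.
\begin{enumerate}
\item[\rm(i)] Let $T$ be a Calder\'on--Zygmund operator on $(\X,d)$ whose
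kernel vanishes for $t'-t<\rho\|x'-x\|_\infty^p$, where $\rho>0$. Let $b$
belong to $\mathrm{PBMO}$, the BMO space of $(\X,d)$. Then $T$ and
$[b,T]_k$ satisfy \eqref{concl} for every $\omega\in A^+_{q,q}(\gamma)$.
\item[\rm(ii)] $T_\Omega$ satisfies \eqref{concl} for a weight $\omega$ if
and only if $\omega\in A^+_{q,q}(\gamma)$.
\item[\rm(iii)] For real $b\in L^k_{\rm loc}$, the following are
equivalent: $b\in\mathrm{PBMO}$; $[b,T_\Omega]_k$ satisfies \eqref{concl}
for all $\omega\in A^+_{q,q}(\gamma)$; it does so for $\omega\equiv1$.
\end{enumerate}
\end{theorem}

To prove Theorem \ref{main}, we estimate $T$ between two level sets of the
weight whose heights differ by a factor $e^m$. After truncation to this
range, the weight satisfies the two-sided condition outside a Carleson
family of boxes with constant $O(m^2)$. A random colouring separates the two
level sets on these boxes. The total loss is subexponential in $m$, and the
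self-improvement of the weight absorbs it.

Section \ref{s2} prepares the estimates between two sets and the family of
boxes. Section \ref{s3} proves Theorems \ref{main} and \ref{zero} and
Corollary \ref{sawyer}, and Section \ref{s4} proves Theorem \ref{cz}.

We close with our conventions. All sets are measurable, and
$u_Y:=\fint_Yu$. Constants $C,c>0$, and those implicit in $\lesssim$, may
depend on the data listed in Theorem \ref{main} and on auxiliary parameters
such as $a,\theta,\epsilon,K$. They never depend on $m$ or on the sets and
functions being estimated.

\section{Estimates Between Two Sets}\label{s2}

Subsection \ref{s21} draws the consequences of (H1), Subsection \ref{s22}
uses the direction of time, and Subsection \ref{s23} proves a packing
estimate. Until the end of Subsection \ref{s32}, $T$ is sublinear and
satisfies (H1), and $r,q$ are fixed as in \eqref{line}. We set
\[
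\beta:=1-\alpha=\frac1q+\frac1{r'},\qquad a_0:=\frac1{q_0},\qquad
b_0:=\frac1{r_0'}=\beta-a_0.
\]

\subsection{Consequences of the Two-Sided Hypothesis}\label{s21}

For $A,B\subset\X$, let $N(A,B)$ be the best constant in
\[
\|\one_AT(\one_Bf)\|_{L^q}\le N(A,B)\|f\|_{L^r},\qquad
f\in L^\infty_{\rm c}.
\]
It is monotone and finitely subadditive in each of $A$ and $B$.

\begin{lemma}\label{split}
Let $\{g_\iota\}$ and $\{h_\iota\}$ be finite families of nonnegative
simple functions, and let $f\in L^\infty_{\rm c}$.
\begin{enumerate}
\item[\rm(i)] If $\sum_\iota g_\iota(z)h_\iota(z')=1$ on $E\times F$ and
$f$ vanishes outside $F$, then $|Tf|\le\sum_\iota g_\iota|T(h_\iota f)|$
almost everywhere on $E$.
\item[\rm(ii)] If $g_\iota\le\one_{A_\iota}$ and
$h_\iota\le\one_{B_\iota}$, where the $A_\iota$ are pairwise disjoint and
so are the $B_\iota$, then
$\|\sum_\iota g_\iota|T(h_\iota f)|\|_{L^q}\le
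\max_\iota N(A_\iota,B_\iota)\|f\|_{L^r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $E$ into finitely many nonempty sets on which each $g_\iota$ equals a
constant $c_\iota$. For each such set, $f=\sum_\iota c_\iota h_\iota f$ on
$\X$, so (i) follows from sublinearity. For (ii), use
$\sum_\iota\|h_\iota f\|_{L^r}^q\le\|f\|_{L^r}^q$, which holds because
$r\le q$.
\end{proof}

For $a\in(0,\beta]$, let $W_a(A,B)$ be the best constant in
\[
\lambda|A\cap\{|Tf|>\lambda\}|^a\le W_a(A,B)|B'|^{a+\alpha},
\]
where $\lambda>0$, $B'\subset B$ is bounded, and $|f|\le\one_{B'}$. From the
definition,
\begin{equation}\label{convex}
W_{(1-\theta)a_0+\theta a}\le W_{a_0}^{1-\theta}W_a^\theta,
\qquad\theta\in(0,1).
\end{equation}
Moreover,
\begin{equation}\label{marc}
N(A,B)\lesssim\max\{W_{a_1}(A,B),W_{a_2}(A,B)\}\quad
\text{if }0<a_1<\tfrac1q<a_2<\beta.
\end{equation}
To see this, we may take $B$ bounded. The space $L^{1/a_i,\infty}$ is
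normable. Hence splitting $f$ according to the dyadic size of $|f|$ shows
that $f\mapsto\one_ATf$, defined on $L^\infty(B)$, maps
$L^{1/(a_i+\alpha),1}$ to $L^{1/a_i,\infty}$ with norm
$\lesssim W_{a_i}(A,B)$. The Marcinkiewicz theorem for Lorentz spaces
\cite[Chapter V, Theorem 3.15]{SW} then gives the bound from $L^r$ to
$L^{q,r}\subset L^q$.

For $a\in(0,\beta)$, let
\[
\Delta_a(A,B):=\sup_R\Big(\frac{|A\cap R|}{|R|}\Big)^a
\Big(\frac{|B\cap R|}{|R|}\Big)^{\beta-a}\le1,\qquad\Delta:=\Delta_{1/q}.
\]
Separation conditions of this type go back to Garnett and Jones \cite{GJ}.
In the next proof we test on weights built from maximal functions of
indicators, in the spirit of Carro, Grafakos, and Soria \cite{CGS}.

\begin{lemma}\label{twoset}
For all $\theta\in(0,1)$, $a\in(0,\beta)$, and $A,B\subset\X$,
\begin{align}
W_{(1-\theta)a_0+\theta a}(A,B)&\lesssim\Delta_a(A,B)^\theta,\label{W}\\
N(A,B)&\lesssim\Delta(A,B)^\theta.\label{N}
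\end{align}
In particular, $N(\X,\X)\lesssim1$ and $W_a(\X,\X)\lesssim1$.
\end{lemma}

\begin{proof}
Let $B'\subset B$ be bounded, let $|f|\le\one_{B'}$, and let
$A'\subset A\cap\{|Tf|>\lambda\}$ be bounded. We may assume that
$|A'|,|B'|>0$. Put $s:=\beta/a>1$, $\eta:=\Delta_a(A,B)^{1/\beta}$, and
$\delta:=|A'|/|B'|$. Let $M$ be the uncentered maximal operator over
parabolic rectangles. We claim that, for $\mu>0$,
\begin{equation}\label{weak}
|A'\cap\{M\one_{B'}>\mu\}|\lesssim(\eta/\mu)^s|B'|,\qquad
|B'\cap\{M\one_{A'}>\mu\}|\lesssim(\eta/\mu)^{s'}|A'|.
\end{equation}
By Vitali's lemma, a compact subset of $\{M\one_{B'}>\mu\}$ is covered by
the triples $3R_j$ of disjoint balls $R_j$ with $|B'\cap R_j|>\mu|R_j|$.
The density of $B$ in $3R_j$ is $\gtrsim\mu$, so the definition of $\eta$
gives
\[
|A\cap3R_j|\lesssim\eta^s\mu^{1-s}|R_j|\le(\eta/\mu)^s|B'\cap R_j|.
\]
Summing in $j$ proves the first inequality, and the second is symmetric.

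By \eqref{weak}, there is $A''\subset A'$ with $|A''|\ge|A'|/2$ such that
\[
M\one_{B'}\lesssim\eta\delta^{-1/s}\ \text{ on }A'',\qquad\text{and}\qquad
\fint_{B'}M\one_{A'}\lesssim\eta\delta^{1/s'}.
\]
Let $U:=(M\one_{A'})^\theta$ and $V:=(M\one_{B'})^\theta$. The
Coifman--Rochberg theorem \cite{CR}, which holds in doubling metric spaces,
states that $\fint_RU\lesssim\operatorname{ess\,inf}_RU$ for all $R$, and
likewise for $V$. Hence $v:=U^{a_0}V^{-b_0}$ satisfies
$[v]_{A_{r_0,q_0}}\lesssim1$. Also, $U=1$ almost everywhere on $A'$, and
$V=1$ almost everywhere on $B'$. By (H1) and Jensen's inequality with the
exponent $\theta r_0/q_0<1$,
\[
\lambda|A'|^{a_0}(\eta\delta^{-1/s})^{-\theta b_0}
\lesssim\Big(\int_{B'}(M\one_{A'})^{\theta r_0/q_0}\Big)^{1/r_0}
\lesssim|B'|^{a_0+\alpha}(\eta\delta^{1/s'})^{\theta a_0}.
\]
Since $a_0/s'-b_0/s=a_0-a$, this says that
$\lambda|A'|^{a_0}\lesssim\Delta_a(A,B)^\theta\delta^{\theta(a_0-a)}
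|B'|^{a_0+\alpha}$, which gives \eqref{W}.

Next, choose $a_1<1/q<a_2$ so close to $1/q$ that $a_i\ge\sqrt\theta/q$ and
$\beta-a_i\ge\sqrt\theta/r'$. Then $\Delta_{a_i}\le\Delta^{\sqrt\theta}$.
Choose $\vartheta\in(\sqrt\theta,1)$ so close to $1$ that $1/q$ still lies
strictly between the two numbers $(1-\vartheta)a_0+\vartheta a_i$. Now
\eqref{W} and \eqref{marc} give \eqref{N}.

Finally, every number in $(0,\beta)$ has the form $(1-\theta)a_0+\theta a$
with $a\in(0,\beta)$ and $\theta$ close to $1$. This gives the last
assertion.
\end{proof}

\subsection{A Dichotomy for Pairs of Rectangles}\label{s22}

Fix $\gamma\in[0,1)$, and put $c_0:=(1-\gamma)/2$ and $C_0:=4c_0^{-p}$.
Consider
\[
P=R(z,\ell),\qquad P'=R(z',\ell),\qquad D:=d(z,z')/\ell\ge1.
\]
We say that $P'$ is \emph{ahead of} $P$ if $t'-t\ge C_0D\ell^p$. In that
case we control the weight, by a Harnack chain as in \cite{KM}. Otherwise we
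control the operator, by the exponential weight method of Davies \cite{D}.

Jensen's inequality gives $\Psi_w(Y,Y)\ge1$. Therefore
\begin{equation}\label{tri}
\Psi_w(P_0,P_J)\le\prod_{j=0}^{J-1}\Psi_w(P_j,P_{j+1})
\end{equation}
for any parabolic rectangles $P_0,\dots,P_J$.

\begin{lemma}\label{chain}
If $w\in A^+_{r,q}(\gamma)$ and $P'$ is ahead of $P$, then
$\Psi_w(P,P')\le e^{C_1D}$ for a constant $C_1>0$.
\end{lemma}

\begin{proof}
Let $J:=\lceil D\rceil\le2D$, and define $L$ by $(1+\gamma)L^p=(t'-t)/J$.
Then $\ell\le c_0L$ and $L\le D\ell$. Put
\[
z_j:=z+\tfrac jJ(z'-z),\qquad P_j:=R(z_j,c_0L),\qquad
R_j:=R\big(\tfrac12(z_j+z_{j+1}),L\big).
\]
Consecutive centers have spatial distance at most $\ell\le L/2$, and
$c_0^p\le c_0\le1/2$. Thus $P_j\subset R_j^-(\gamma)$ and
$P_{j+1}\subset R_j^+(\gamma)$, with comparable measures, and so
$\Psi_w(P_j,P_{j+1})\le C$. Since $P\subset P_0$ and $P'\subset P_J$,
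\eqref{tri} gives $\Psi_w(P,P')\le D^{n+p}C^J\le e^{C_1D}$.
\end{proof}

\begin{lemma}\label{off}
Assume that $T$ satisfies {\rm(H2)} or has time lag $\rho>0$. If $P'$ is
not ahead of $P$, then $N(P,P')\le C_Ke^{-KD}$ for every $K>0$.
\end{lemma}

\begin{proof}
We first prove that $W_{a_0}(P,P')\le C_Ke^{-KD}$ for all $K\ge1$. For
bounded $D$ this follows from (H1) with $v=1$. So let $D^{p-1}>C_0$. Then
$t'-t<C_0D\ell^p<(D\ell)^p$, and hence
\begin{equation}\label{alt}
\|x'-x\|_\infty=D\ell\qquad\text{or}\qquad t'-t=-(D\ell)^p.
\end{equation}
If $T$ has time lag $\rho$, then in both cases $W_{a_0}(P,P')=0$ as soon as
$D>2$ and $C_0D+2<\rho(D-2)^p$. This holds for all large $D$.

If (H2) holds, let $\tau:=K\ell^{-p}$. In the first case of \eqref{alt},
choose $\xi$ along a coordinate axis, with $|\xi|=K(C_0+1)/\ell$ and
$\xi\cdot(x'-x)=-K(C_0+1)D$. In the second case let $\xi:=0$. Either way,
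$\xi\cdot(x'-x)+\tau(t'-t)\le-KD$, and the corresponding weight $v$ is
allowed in (H2) with $\kappa=K(C_0+1)$. Since $\log v$ oscillates by at most
$CK$ on $P$ and on $P'$,
\[
W_{a_0}(P,P')\le\Phi(\kappa)\frac{\sup_{P'}v}{\inf_Pv}\le C_Ke^{-KD}.
\]

As $K$ is arbitrary, \eqref{convex} and the last assertion of Lemma
\ref{twoset} give the same bound for $W_a(P,P')$ for each $a\in(0,\beta)$.
We conclude by \eqref{marc}.
\end{proof}

\subsection{Boxes and a Carleson Packing Estimate}\label{s23}

We need adjacent nested families whose boundaries stay apart at different
scales. The construction is a variant of the one-third trick; compare the
coverings of Lang and Schlichenmaier \cite{LS}.

For $e\in\{0,1\}$ and $k\in\mathbb Z$, let
\[
\Lambda_k^e:=9^k(\mathbb Z+e/2),\qquad
\mathcal I_k^e:=\{(g+9^{k-1},\,g+8\cdot9^{k-1}):\ g\in\Lambda_k^e\}.
\]
Then $\Lambda^e_k\subset\Lambda^e_{k-1}$. Each interval of $\mathcal I^e_k$
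avoids $\Lambda^e_k$ and has its endpoints in
$\Lambda^e_{k-1}\setminus\Lambda^e_k$. For $\nu\in\{0,1\}^{n+1}$, let
$\cD^\nu$ consist of all sets
\[
Q=I_1\times\dots\times I_{n+1},\qquad
I_i\in\mathcal I_k^{\nu_i}\ (i\le n),\quad
I_{n+1}\in\mathcal I^{\nu_{n+1}}_{\lfloor kp\rfloor},\quad k\in\mathbb Z.
\]
We call $Q$ a \emph{box of size} $\ell(Q):=9^k$. Its measure is an
increasing function of $\ell(Q)$, comparable to $\ell(Q)^{n+p}$. Also,
$Q\subset R(z,\ell(Q))$ for each $z\in Q$.

\begin{lemma}\label{boxes}
\begin{enumerate}
\item[\rm(i)] Two boxes in the same $\cD^\nu$ are nested or disjoint.
\item[\rm(ii)] Each $R(z,9^{k-2})$ is contained in a box of size $9^k$.
\item[\rm(iii)] For each box $Q$, at most $C$ boxes of size at least
$\ell(Q)$ meet $Q$ without containing it.
\end{enumerate}
\end{lemma}

\begin{proof}
If $j<k$, an interval of $\mathcal I^e_j$ avoids $\Lambda^e_{k-1}$, so it
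contains no endpoint of an interval of $\mathcal I^e_k$. As
$k\mapsto\lfloor kp\rfloor$ is strictly increasing, (i) follows.

Each $y\in\mathbb R$ has distance at least $9^k/4>2\cdot9^{k-1}$ from
$\Lambda_k^e$ for some $e$. Then $(y-9^{k-1},y+9^{k-1})$ lies in an interval
of $\mathcal I^e_k$. Since $(k-2)p\le\lfloor kp\rfloor-1$, this gives (ii).

For (iii), let $\ell(Q)=9^j$. Suppose that $S\in\cD^\nu$ has size $9^k>9^j$
and meets $Q$ without containing it. Then, for some $i$, the $i$th side of
$Q$ contains an endpoint of the $i$th side of $S$. Put $(j_i,k_i):=(j,k)$ if
$i\le n$, and $(j_i,k_i):=(\lfloor jp\rfloor,\lfloor kp\rfloor)$ otherwise.
The endpoint lies in
$\Lambda^{\nu_i}_{k_i-1}\setminus\Lambda^{\nu_i}_{k_i}
\subset\Lambda^{\nu_i}_{j_i}$. But the $i$th side of $Q$ contains at most
one point of $\Lambda^{\nu_i}_{j_i}$, and this point determines $k_i$, hence
$k$. So at most $2(n+1)$ sizes larger than $\ell(Q)$ occur. Only boundedly
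many boxes of a given size $\ge\ell(Q)$ meet $Q$, which proves (iii).
\end{proof}

\begin{lemma}\label{pack}
Let $m\ge1$, and let $w\in A^+_{r,q}(\gamma)$ satisfy $1\le w\le e^m$. There
is a constant $H$, independent of $m$, such that the boxes with
$\Psi_w(Q,Q)>H$, which we call \emph{bad}, satisfy
\[
\sum_{Q\ {\rm bad},\ Q\subset R}|Q|\lesssim m^2|R|
\quad\text{for every parabolic rectangle }R.
\]
\end{lemma}

\begin{proof}
Let $u:=\log w$ and $\sigma:=C_0^{p'}$. For $P=R(z,9^k)$, put
$P_\pm:=P\pm(0,\sigma9^{kp})$. Since $\sigma=C_0\sigma^{1/p}$, the rectangle
$P_+$ is ahead of $P$, and $P$ is ahead of $P_-$. By Jensen's inequality and
Lemma \ref{chain},
\[
\Psi_w(P,P)\,e^{u_{P_-}-u_{P_+}}\le\Psi_w(P,P)\Psi_w(P_-,P_+)
=\Psi_w(P_-,P)\Psi_w(P,P_+)\lesssim1.
\]
Write $u_{P_+}-u_{P_-}=\psi_k*u(z)$. If $\ell(Q)=9^k$ and $z\in Q$, we
obtain $\Psi_w(Q,Q)\le C_2\exp(\psi_k*u(z))$. Set $H:=3C_2$. Then
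$\psi_k*u\ge1$ on each bad box of size $9^k$.

The function $\psi_0$ is the difference of the normalized indicators of two
rectangles. Hence
$|\widehat{\psi_0}(\zeta)|\lesssim\min\{|\zeta|,|\zeta|^{-1}\}$. Since
$\widehat{\psi_k}(\xi,\tau)=\widehat{\psi_0}(9^k\xi,9^{kp}\tau)$, it follows
that $\sum_k|\widehat{\psi_k}|^2\lesssim1$. On a box $Q\subset R$ of size
$9^k$ we have $\psi_k*u=\psi_k*(u\one_{R^*})$, where $R^*$ is a fixed dilate
of $R$. By Plancherel's theorem,
\[
\sum_{Q\ {\rm bad},\ Q\subset R}|Q|
\le2^{n+1}\sum_k\|\psi_k*(u\one_{R^*})\|_{L^2}^2
\lesssim\|u\one_{R^*}\|_{L^2}^2\lesssim m^2|R|.\qedhere
\]
\end{proof}

\section{Parabolic Extrapolation from Two-Sided Weights}\label{s3}

The main estimate is proved in Subsection \ref{s31}. Subsection \ref{s32}
deduces the extrapolation theorems from it, and Subsection \ref{s33} gives
the counterexamples.

\subsection{An Estimate Between Level Sets}\label{s31}

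\begin{proposition}\label{key}
Let $w\in A^+_{r,q}(\gamma)$, and assume one of the following:
\begin{enumerate}
\item[\rm(a)] $\gamma\in(0,1)$, and $T$ satisfies {\rm(H2)} or has a
positive time lag;
\item[\rm(b)] $\gamma=0$, and $T$ is causal.
\end{enumerate}
Then, for all $\theta\in(0,1)$, $\lambda>0$, and $m\ge1$,
\[
N(\{w\ge e^m\lambda\},\{w\le\lambda\})\lesssim e^{-\theta m}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: reductions.} We may assume that $\lambda=1$. The truncation
$\widetilde w:=\min\{\max\{w,1\},e^m\}$ satisfies
$\widetilde w(z)/\widetilde w(z')\le1+w(z)/w(z')$. Now $\Psi_w(Y,Y')$ is the
mixed $L^q(L^{r'})$ norm of $w(z)/w(z')$ for the normalized measures on $Y$
and $Y'$. Hence $\Psi_{\widetilde w}\le1+\Psi_w$, and we may assume that
$1\le w\le e^m$.

Since $N(\X,\X)<\infty$, inner regularity reduces the problem to estimating
$N(E,F)$ for nonempty compact sets $E\subset\{w=e^m\}$ and
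$F\subset\{w=1\}$.

Fix a box $S_0\supset E\cup F$. Let $\cS$ consist of $S_0$ and of all boxes
$Q$ such that
\begin{itemize}
\item $\ell(Q)<\ell(S_0)$ and $Q$ meets both $E$ and $F$;
\item $Q$ is bad, or $Q$ meets a bad box of size $9\ell(Q)$.
\end{itemize}
This family is finite, because $E$ and $F$ have positive distance. Each bad
box accounts for boundedly many members of $\cS$, all nearby and of
comparable size. So Lemma \ref{pack} gives
\begin{equation}\label{carl}
\sum_{Q'\in\cS,\ Q'\subset Q}|Q'|\le C_3m^2|Q|\quad
\text{for every box }Q.
\end{equation}
Fix a total order $\prec$ on $\cS$ in which smaller boxes come first.

\medskip
\emph{Step 2: a random decomposition.} We use a version of the standard
decoupling by random selectors (see, for example, \cite{BT}). Let $S\in\cS$.
For each $\nu$, take the members of $\{Q\in\cS\cap\cD^\nu:Q\prec S\}$ that
are maximal under inclusion, and let $\cM_S$ be the collection of all these
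boxes. By Lemma \ref{boxes}(i), the number $\mu_S(z)$ of members of $\cM_S$
containing $z$ is at most $2^{n+1}$.

Separately for each $S$, colour the members of $\cM_S$ red or blue,
independently and with equal probabilities. Define
\begin{align*}
A_S&:=\{z\in E\cap S:\ z\text{ lies in no blue member of }\cM_S\},\\
B_S&:=\{z\in F\cap S:\ z\text{ lies in no red member of }\cM_S\},
\end{align*}
and put $g_S:=2^{\mu_S}\one_{A_S}$ and $h_S:=2^{\mu_S}\one_{B_S}$. Every
$Q\prec S$ lies in a member of $\cM_S$. Hence, for every colouring,
\begin{equation}\label{sep}
\text{no $Q\in\cS$ with $Q\prec S$ meets both $A_S$ and $B_S$.}
\end{equation}

Let $z\in E\cap S$ and $z'\in F\cap S$. If some $Q\prec S$ contains both
points, then $g_S(z)h_S(z')=0$. Otherwise no member of $\cM_S$ contains
both. Then the event $\{z\in A_S,\ z'\in B_S\}$ has probability
$2^{-\mu_S(z)-\mu_S(z')}$, so $\mathbb E[g_S(z)h_S(z')]=1$. For each pair in
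$E\times F$ there is a first member of $\cS$ containing both points.
Consequently,
\[
\mathbb E\sum_{S\in\cS}g_S(z)h_S(z')=1\quad\text{on }E\times F,
\]
and the expectation is a finite sum.

For $i\ge0$, let $G_{S,i}$ be the set of points of $S$ that lie in exactly
$i$ boxes $Q\in\cS$ with $Q\prec S$. For fixed $S$, these sets partition
$S$. For fixed $i$, they are pairwise disjoint, since $z\in G_{S,i}$ means
that $S$ is the $(i+1)$st member of $\cS$ containing $z$. If $f$ vanishes
outside $F$, then Lemma \ref{split}(i) gives
\[
\one_E|Tf|\le\sum_{i,j\ge0}\mathbb E\sum_{S\in\cS}
g_S\one_{G_{S,i}}|T(h_S\one_{G_{S,j}}f)|.
\]
Applying Lemma \ref{split}(ii) to the inner sum, we obtain
\begin{equation}\label{sum}
N(E,F)\lesssim\sum_{i,j\ge0}\max N(A_S\cap G_{S,i},B_S\cap G_{S,j}),
\end{equation}
where the maximum is over all $S$ and all colourings. We now fix $S$ and a
colouring, and bound this term in two ways.

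\medskip
\emph{Step 3: decay in $i$ and $j$.} We show that
\begin{equation}\label{thin}
N(A_S\cap G_{S,i},B_S\cap G_{S,j})\lesssim e^{-c(i+j)/m^2}.
\end{equation}
Let $Q$ be any box meeting both $A_S$ and $B_S$. By \eqref{sep}, no
$Q'\prec S$ contains $Q$. By Lemma \ref{boxes}(iii), each point of
$Q\cap G_{S,i}$ therefore lies in at least $i-C$ members of $\cS$ of size
less than $\ell(Q)$. At least $(i-C)/2^{n+1}$ of them belong to the same
$\cD^\nu$.

Fix $\nu$. Let $\mathcal F$ consist of the members of $\cS\cap\cD^\nu$ that
meet $Q$ and have size less than $\ell(Q)$. Let $O_k$ be the set of points
lying in at least $k$ members of $\mathcal F$. Then $|O_1|\lesssim|Q|$. By
Lemma \ref{boxes}(i), $O_k$ is the disjoint union of those
$Q'\in\mathcal F$ that are contained in exactly $k$ members of $\mathcal F$.
For such $Q'$, each point of $Q'\cap O_{k+h}$ lies in at least $h$ members
of $\mathcal F$ contained in $Q'$. By \eqref{carl} and Chebyshev's
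inequality, $|O_{k+h}|\le|O_k|/2$ for $h:=\lceil2C_3m^2\rceil$. Iterating
and summing over $\nu$, we find that
\[
|Q\cap G_{S,i}|\lesssim e^{-ci/m^2}|Q|\quad\text{for all }i\ge0.
\]
By Lemma \ref{boxes}(ii), $\Delta$ is bounded by a constant times the
corresponding supremum over boxes. Only boxes meeting both sets contribute
to it. Hence \eqref{N} gives \eqref{thin}, with a smaller $c$.

\medskip
\emph{Step 4: decay in $m$.} We show that
\begin{equation}\label{small}
N(A_S,B_S)\lesssim m^{2(n+p)}e^{-\theta^2m}.
\end{equation}
First, if $0<|Y|,|Y'|\lesssim|S|$, then
\begin{equation}\label{local}
\Delta(A_S\cap Y,B_S\cap Y')\lesssim e^{-m}[1+\Psi_w(Y,Y')].
\end{equation}
Indeed, let $Q$ be a box meeting both sets. Since $w=e^m$ on $E$ and $w=1$
on $F$, its contribution to the supremum is at most
\[
e^{-m}\Big(\frac1{|Q|}\int_{Q\cap Y}w^q\Big)^{1/q}
\Big(\frac1{|Q|}\int_{Q\cap Y'}w^{-r'}\Big)^{1/r'}.
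\]
If $\ell(Q)\ge\ell(S)$, this is $\lesssim e^{-m}\Psi_w(Y,Y')$. If
$\ell(Q)<\ell(S)$, then $Q$ is not bad, by \eqref{sep}, so it is at most
$He^{-m}$. This proves \eqref{local}.

If $S$ is not bad, then \eqref{small} follows from \eqref{N} and
\eqref{local} with $Y=Y'=S$. Assume from now on that $S$ is bad. Then
\begin{equation}\label{far}
d(z,z')\ge9^{-3}\ell(S)\quad\text{for all }z\in A_S,\ z'\in B_S.
\end{equation}
Otherwise Lemma \ref{boxes}(ii) gives a box of size $\ell(S)/9$ containing
$z$ and $z'$. It meets $E$, $F$, and the bad box $S$, so it belongs to
$\cS$. This contradicts \eqref{sep}.

\emph{Case} (a). Put
\[
\delta:=\frac{1-\theta}{2C_1},\qquad J:=4\cdot9^3+\delta m,\qquad
\ell:=\ell(S)/J.
\]
Tile $\X$, up to a null set, by parabolic rectangles of radius $\ell$. At
most $CJ^{n+p}\lesssim m^{n+p}$ tiles meet $S$. Let $P$ and $P'$ be tiles
meeting $A_S$ and $B_S$, respectively. By \eqref{far}, their relative
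distance $D$ lies in $[9^{-3}J-2,J+2]$. Hence
$2\le9^{-3}J/2\le D\le2J$.

If $P'$ is ahead of $P$, then Lemma \ref{chain} gives
$\Psi_w(P,P')\le e^{2C_1J}\lesssim e^{(1-\theta)m}$. By \eqref{local} and
\eqref{N},
\[
N(A_S\cap P,B_S\cap P')\lesssim e^{-\theta^2m}.
\]
If $P'$ is not ahead of $P$, then Lemma \ref{off} with $K=2\cdot9^3/\delta$
gives $N(P,P')\lesssim e^{-m}$. Summing over all pairs of tiles proves
\eqref{small}.

\emph{Case} (b). For $A\subset\X$ and an interval $I$, write
$A[I]:=A\cap(\mathbb R^n\times I)$. Let $I_-$ and $I_+$ be the left and
right halves of $I$. Bisect the time side $I_0$ of $S$ repeatedly, for
$J:=\lceil2m/\beta\rceil$ generations. Apart from endpoints,
$I_0\times I_0$ is the disjoint union of the sets $I_-\times I_+$ and
$I_+\times I_-$, with $I$ of generation $0,\dots,J-1$, and the sets
$I\times I$, with $I$ of generation $J$.

By causality, $N(A_S[I_+],B_S[I_-])=0$.

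Let $t_0$ be the midpoint of $I$. A rectangle $R((x,t),L)$ meeting both
$A_S[I_-]$ and $B_S[I_+]$ lies in $\widetilde R:=R((x,t_0),2L)$. Its
intersections with these two sets lie in $\widetilde R^-(0)$ and
$\widetilde R^+(0)$, respectively. Since $w\in A^+_{r,q}(0)$, we get
$\Delta(A_S[I_-],B_S[I_+])\lesssim e^{-m}$.

Finally, let $I$ have generation $J$. By \eqref{far}, a rectangle meeting
both $A_S$ and $B_S$ has radius $\gtrsim\ell(S)$, so $\mathbb R^n\times I$
has density $\lesssim2^{-J}$ in it. Thus
$\Delta(A_S[I],B_S[I])\lesssim2^{-J\beta}\le e^{-m}$.

Apply Lemma \ref{split}(i), and then Lemma \ref{split}(ii) within each
generation. With \eqref{N}, this gives $N(A_S,B_S)\lesssim Je^{-\theta m}$,
and \eqref{small} follows.

\medskip
\emph{Step 5: summation.} Let $c$ be as in \eqref{thin}. In \eqref{sum}, use
\eqref{small} for the $O(m^6)$ terms with $i+j\le2m^3/c$. By \eqref{thin},
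the other terms contribute at most
\[
Ce^{-m}\sum_{i,j\ge0}e^{-c(i+j)/(2m^2)}\lesssim m^4e^{-m}.
\]
Therefore
$N(E,F)\lesssim m^{6+2(n+p)}e^{-\theta^2m}\lesssim e^{-\theta^3m}$. Since
$\theta\in(0,1)$ is arbitrary, Proposition \ref{key} is proved.
\end{proof}

\subsection{Proofs of the Extrapolation Theorems}\label{s32}

We use one result from the existing parabolic theory. It is
\cite[Lemma 2.9]{C1}, whose proof gives the stated bound and rests on the
reverse H\"older inequality of \cite{KS,KM}.

\begin{lemma}\label{self}
Let $\gamma\in(0,1)$ and $\omega\in A^+_{r,q}(\gamma)$. There are
$\epsilon,C>0$, depending only on $n,p,\gamma,r,q$ and an upper bound for
$[\omega]_{A^+_{r,q}(\gamma)}$, such that
$[\omega^{1+\epsilon}]_{A^+_{r,q}(\gamma)}\le C$.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{main} and \ref{zero}{\rm(i)}]
By Lemma \ref{self}, or by assumption when $\gamma=0$, we have
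$w:=\omega^{1+\epsilon}\in A^+_{r,q}(\gamma)$. For $k,h\in\mathbb Z$, let
\[
X_k:=\{e^k\le\omega<e^{k+1}\},\qquad
\eta_h:=e^h\sup_{k\in\mathbb Z}N(X_{k+h},X_k).
\]
If $h\le1$, then $\eta_h\lesssim e^h$ by Lemma \ref{twoset}. If $h\ge2$,
apply Proposition \ref{key} with
\[
\lambda=e^{(1+\epsilon)(k+1)},\qquad m=(1+\epsilon)(h-1),\qquad
\theta=\frac{1+\epsilon/2}{1+\epsilon}.
\]
This gives $\eta_h\lesssim e^{-\epsilon h/2}$. Hence
$\sum_h\eta_h\lesssim1$.

Let $f\in L^\infty_{\rm c}$. The series $\sum_kf\one_{X_k}$ converges to $f$
in $L^r$, and $N(\X,\X)<\infty$. So sublinearity gives
\[
e^j\|\one_{X_j}Tf\|_{L^q}\le\sum_k\eta_{j-k}\,e^k\|f\one_{X_k}\|_{L^r}.
\]
Take the $\ell^q$ norm in $j$. By Young's inequality and $r\le q$,
\[
\|\omega\,Tf\|_{L^q}\lesssim
\Big(\sum_ke^{kr}\|f\one_{X_k}\|_{L^r}^r\Big)^{1/r}
\le\|\omega f\|_{L^r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{sawyer}]
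Section \ref{s2} and Proposition \ref{key} do not use $n\ge1$. Lemma
\ref{self} for $n=0$ is the case $n=1$ for weights independent of $x$. So
Theorem \ref{main} holds for $n=0$. In this case a causal operator has
every time lag $\rho>0$. It remains to note that
$A^+_{r,q}(0)\subset A^+_{r,q}(1/2)$.
\end{proof}

\subsection{Counterexamples at Time Lag Zero}\label{s33}

\begin{proof}[Proof of Theorem \ref{zero}{\rm(ii)} and {\rm(iii)}]
Write $\omega=e^t(1+|x|)^\sigma$, where $\sigma=p\beta+n/r'$. For
$R=R((x_0,t_0),L)$, the quantity $\Psi_\omega(R^-(0),R^+(0))$ is a product
of a time factor and a space factor. The time factor is at most
$\min\{1,L^{-p\beta}\}$. The space factor is $\lesssim1$ if $L\le1$ or
$|x_0|\ge2\sqrt nL$. Otherwise it is
$\lesssim L^\sigma L^{-n/r'}=L^{p\beta}$, because $\sigma r'>n$. Hence
$\omega\in A^+_{r,q}(0)$.

Let $P:=(-1,1)^n\times(0,1)$ and $-1<t<0$. Using the rectangle $R(0,|x|+2)$,
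we get
\[
\omega(x,t)M^{0+}_\alpha\one_P(x,t)\gtrsim(1+|x|)^{\sigma-(n+p)\beta}
=(1+|x|)^{-n/q}.
\]
This function is not in $L^q$, which proves (ii).

For (iii), define $Tf:=h\int_Pf$, where
\[
h(x,t):=\one_{(-1,0)}(t)(1+|x|)^{-(n+p)\beta}[\log(e+|x|)]^{-1/q}.
\]
This operator is linear and causal. With $R_j:=R(0,2^j)$, we have
\[
h^{q_0}\lesssim\sum_{j\ge1}j^{-q_0/q}|R_j|^{-\beta q_0}\one_{R_j^-(0)}.
\]
For every weight $v$ and every $j\ge1$, H\"older's inequality gives
$|\int_Pf|\le\|fv\|_{L^{r_0}}\|v^{-1}\one_{R_j^+(0)}\|_{L^{r_0'}}$. Since
$q_0>q$, it follows that
\[
\|v\,Tf\|_{L^{q_0}}\lesssim[v]_{A^+_{r_0,q_0}(0)}\|fv\|_{L^{r_0}}.
\]
In particular, $T$ satisfies (H1). On the other hand,
\[
\|h\omega\|_{L^q}^q\gtrsim
\int_{\mathbb R^n}\frac{dx}{(1+|x|)^n\log(e+|x|)}=\infty.
\]
So (i) fails for $\epsilon=0$. Moreover, the pairs
$(h\one_{\{|x|<k\}},\one_P)$, $k\in\mathbb N$, satisfy the hypothesis of
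Theorem A with $\gamma=0$. Their left-hand sides in its conclusion are
finite and tend to infinity, while the right-hand side is fixed.
\end{proof}

\section{Applications to Singular Integrals with Time Lag}\label{s4}

A \emph{Calder\'on--Zygmund operator on} $(\X,d)$ is a bounded linear
operator on $L^2$ that is given, off the support of $f$, by a kernel
$\mathcal K$. We require $|\mathcal K(z,z')|\lesssim d(z,z')^{-n-p}$ and,
for some $\delta>0$,
\[
|\mathcal K(z,z')-\mathcal K(\zeta,z')|
+|\mathcal K(z',z)-\mathcal K(z',\zeta)|
\lesssim\frac{d(z,\zeta)^\delta}{d(z,z')^{n+p+\delta}}
\quad\text{if }2d(z,\zeta)\le d(z,z').
\]
Such operators, and their iterated commutators with BMO functions, are
bounded on $L^2(v^2)$ for $v\in A_{2,2}$, with norms controlled by
$[v]_{A_{2,2}}$; see \cite{AV,DG}.

The operator $T_\Omega$ is of this type. Its kernel is smooth away from the
origin and parabolically homogeneous of degree $-(n+p)$. Its truncations
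have Fourier multipliers bounded by
$\int_0^\infty|\widehat\Omega(s^{1/p}\xi)|\,ds/s\lesssim1$, because
$\widehat\Omega(0)=0$. Since $\Omega$ has compact support, the kernel also
satisfies the support condition in Theorem \ref{cz}(i).

\begin{proof}[Proof of Theorem \ref{cz}]
The operators in (i) satisfy (H1) with $r_0=q_0=2$ and have time lag $\rho$.
So (i) follows from Theorem \ref{main}. It remains to prove the necessity of
the conditions on $\omega$ and $b$ in (ii) and (iii).

Since $\Omega(0)>0$, there is $\sigma\ge4$ such that the kernel of
$T_\Omega$ is $\gtrsim\ell^{-n-p}$ on
$P\times P'=R(z,\ell)\times R(z',\ell)$ whenever
\begin{equation}\label{step}
\|x'-x\|_\infty\le\ell\quad\text{and}\quad
\sigma\ell^p\le t'-t\le2\sigma\ell^p.
\end{equation}

Suppose that $T_\Omega$ satisfies \eqref{concl}. Test it on
$f=\min\{\omega^{-q'},j\}\one_{P'}$. Since $f^q\omega^q\le f$, we obtain
$(\fint_{P'}f)^{q-1}\fint_P\omega^q\lesssim1$. Letting $j\to\infty$ gives
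$\Psi_\omega(P,P')\le C$ under \eqref{step}.

Now let $R$ have radius $L$, and let $z\in R^-(\gamma)$ and
$z'\in R^+(\gamma)$. Put $\ell:=\eta L$ and
$J:=\lfloor(t'-t)/(\sigma\ell^p)\rfloor$. Since
$2\gamma L^p\le t'-t\le2L^p$ and $p>1$, we can fix
$\eta=\eta(p,\gamma,\sigma)$ so small that $2/\eta\le J\le\eta^{-p}$. Divide
the segment from $z$ to $z'$ into $J$ equal steps. Each step satisfies
\eqref{step}, so \eqref{tri} gives
$\Psi_\omega(R(z,\ell),R(z',\ell))\le C^J\lesssim1$. Each of the sets
$R^\pm(\gamma)$ is covered by boundedly many rectangles of radius $\ell$
centered in it. Hence $\omega\in A^+_{q,q}(\gamma)$, which proves (ii).

For (iii) we use the median method (see \cite{LOR}, and \cite{C2} for
parabolic fractional integrals). Suppose that $[b,T_\Omega]_k$ is bounded on
$L^q$. Given $P$ of radius $\ell$, let $P':=P+(0,\sigma\ell^p)$, and let
$\mu$ be a median of $b$ on $P'$. For $f=\one_{P'\cap\{b\le\mu\}}$, we have
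$|[b,T_\Omega]_kf|\gtrsim|b-\mu|^k$ on $P\cap\{b>\mu\}$. The same holds on
$P\cap\{b<\mu\}$ for $f=\one_{P'\cap\{b\ge\mu\}}$. Therefore
$\fint_P|b-\mu|^{kq}\lesssim1$, so $b\in\mathrm{PBMO}$. This proves Theorem
\ref{cz}.
\end{proof}

\end{document}
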